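\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\de}{\,{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Sharp lower bounds on the differential entropy of log-concave random variables for moments of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $p>-1$, we determine the least differential entropy of a log-concave random variable with a given $p$-th absolute central moment, and we identify all minimizers. The minimizer is uniform for $p\le 0$, a truncated exponential for $0<p<1$, and exponential for $p\ge1$.

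We also solve the problem within the class of symmetric log-concave random variables. There the minimizer jumps from the uniform distribution to the Laplace distribution at $p_0\approx2.615$, the positive root of $\Gamma(p+2)=e^p$.

These results are the optimal form of two inequalities of Marsiglietti and Kostina. They yield sharp bounds on relative entropies and R\'enyi entropies, and a reverse entropy power inequality that holds under arbitrary dependence.
\end{abstract}

\section{Introduction}

A constraint on a moment of a random variable limits its differential entropy from above. For $p>0$,
\begin{equation}\label{maxent}
h(X)\le\log(\alpha_p\|X\|_p),\qquad \alpha_p\triangleq 2(ep)^{\frac1p}\,\Gamma\Big(1+\frac1p\Big),
\end{equation}
where $\|X\|_p\triangleq(\EE[|X|^p])^{1/p}$. Logarithms are natural throughout, and $\|X\|_0\triangleq\exp\EE[\log|X|]$.

If the density of $X$ is log-concave, \eqref{maxent} can be reversed up to an additive constant. Following the work of Bobkov and Madiman \cite{BM} on the variance, Marsiglietti and Kostina \cite{MK} proved that
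\begin{equation}\label{MK}
h(X)\ge\log\frac{2\|X-\EE[X]\|_p}{\Gamma(p+1)^{1/p}}
\end{equation}
for $p\ge1$, and for all $p>-1$ if $X$ is symmetric.

The best constant in \eqref{MK} has since been found in two cases. Madiman, Nayar and Tkocz \cite{MNT} showed that for symmetric $X$ and $0<p\le2$ the uniform distribution is extremal:
\begin{equation}\label{MNT}
h(X)\ge\log\big(2(p+1)^{1/p}\|X\|_p\big).
\end{equation}
Without symmetry, Melbourne, Nayar and Roberto \cite{MNR} showed that for $p=2$ the exponential distribution is extremal:
\begin{equation}\label{MNR}
h(X)\ge\log\big(e\sqrt{\Var X}\big).
\end{equation}
An extension of \eqref{MNR} to random vectors, in terms of the covariance matrix, was recently announced in \cite{OAI}; see also \cite{KM}. To our knowledge, the best constant was not known for any $p\neq2$ in the general case, nor for any $p>2$ in the symmetric case.

In this paper, we find the best constant and all cases of equality for every $p>-1$, with and without symmetry (Theorems \ref{sym} and \ref{gen} below). In particular, if $Z$ is a standard exponential random variable, then every log-concave $X$ satisfies
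\begin{equation}\label{intro}
h(X)\ge1+\log\frac{\|X-\EE[X]\|_p}{\|Z-1\|_p},\qquad p\ge1,
\end{equation}
and this inequality is false for every $p<1$. Our proofs do not use \eqref{MNT} or \eqref{MNR}.

Several of our tools are borrowed. Comparison of moments through sign changes goes back to \cite{KPB,KN}. Its use on two half-lines at once, to dominate a log-concave law by a two-sided exponential, is due to Melbourne, Roysdon, Tang and Tkocz \cite{MRTT}. The passage from convex order to entropy is due to Yu \cite{Yu}. The reduction of the symmetric problem to a two-parameter family appears in \cite{MNT}, where it is based on \cite{FG}, and stationarity conditions are used to exclude breakpoints in a related problem in \cite{FGR}. The main new step behind \eqref{intro} is to cut $X$ at its median and to enclose it between a truncated exponential, which controls its entropy, and a two-sided exponential, which controls its moments.

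Section \ref{sec:main} states the results. Section \ref{sec:tools} collects facts about piecewise log-affine densities. Theorem \ref{sym} is proved in Section \ref{sec:sym}, Theorem \ref{gen} in Section \ref{sec:gen}, and the corollaries in Section \ref{sec:app}.

\section{Main results}\label{sec:main}

\subsection{Sharp lower bounds on the differential entropy}

A random variable is \emph{log-concave} if it has a density $e^{-V}$ with $V\colon\R\to(-\infty,+\infty]$ convex. It is \emph{symmetric} if this density is even. At $p=0$, the expression $(p+1)^{1/p}$ stands for $e$.

The function $\frac1p\log\Gamma(p+2)$ is increasing on $(0,\infty)$, because $\log\Gamma$ is strictly convex and $\Gamma(2)=1$. It takes the value $1$ at a single point $p_0\approx2.615$; note that $2<p_0<3$, as $\Gamma(4)<e^2$ and $\Gamma(5)>e^3$.

\begin{thm}\label{sym}
Let $X$ be a symmetric log-concave random variable and let $p>-1$. Then
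\begin{equation}
h(X)\ge\log\big(C^{\rm s}_p\|X\|_p\big),\qquad
C^{\rm s}_p\triangleq\begin{cases}2(p+1)^{1/p},&-1<p\le p_0,\\[2pt] 2e\,\Gamma(p+1)^{-1/p},&p\ge p_0.\end{cases}
\end{equation}
Equality holds if and only if $X$ is uniform and $p\le p_0$, or $X$ is Laplace and $p\ge p_0$.
\end{thm}

\begin{remark}
The value $p_0$ is found by simply comparing the two candidates, and we claim no novelty for it. The content of the theorem is that no third distribution ever competes. For $p\ge p_0$ it improves \eqref{MK} by exactly one nat.
\end{remark}

For $0<b\le\infty$, let $Z_b$ have the law of $Z$ conditioned on $Z\le b$. Let $Z_0$ be uniform on $[0,1]$, which is the limit of $Z_b/b$ as $b\to0$. Put
\begin{equation}\label{mu}
\rho_p(b)\triangleq e^{-h(Z_b)}\|Z_b-\EE[Z_b]\|_p,\qquad
\mu_p\triangleq\EE[|Z-1|^p]=\frac1e\Big(\Gamma(p+1)+\int_0^1x^pe^x\de x\Big).
\end{equation}

\begin{thm}\label{gen}
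For $0<p<1$, the function $\rho_p$ has exactly one critical point $b_p$ in $(0,\infty)$. For every log-concave random variable $X$ and every $p>-1$,
\begin{equation}
h(X)\ge\log\big(C_p\|X-\EE[X]\|_p\big),\qquad
C_p\triangleq\begin{cases}2(p+1)^{1/p},&-1<p\le0,\\[2pt] 1/\rho_p(b_p),&0<p<1,\\[2pt] e\,\mu_p^{-1/p},&p\ge1.\end{cases}
\end{equation}
Equality holds if and only if $X$ is distributed as an affine image of $Z_0$, $Z_{b_p}$ or $Z$, respectively.
\end{thm}

\begin{remark}
For example, $C_0=2e$, $C_1=e^2/2\approx3.69$ and $C_2=e$. At $p=1$, the constant in \eqref{MK} is $2$. An explicit expression for $\rho_p$ is given in \eqref{average}.
\end{remark}

The two theorems identify the largest possible distance from a log-concave law to the law that attains \eqref{maxent}.

\begin{cor}\label{relative}
Let $X$ be a zero-mean log-concave random variable, let $p>0$, and let $G$ have density proportional to $\exp(-|x|^p/(p\|X\|_p^p))$. Then
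\begin{equation}
D(X\|G)\le\log\frac{\alpha_p}{C_p}.
\end{equation}
If $X$ is symmetric, $C_p$ may be replaced by $C_p^{\rm s}$. Both bounds are attained.
\end{cor}

Inequality \eqref{intro} also extends to the R\'enyi entropies $h_q(X)\triangleq\frac1{1-q}\log\int f_X^q$ of order $q>1$, where $f_X$ is the density of $X$.

\begin{cor}\label{renyi}
Let $X$ be a log-concave random variable, $p\ge1$ and $q>1$. Then
\begin{equation}
h_q(X)\ge\frac{\log q}{q-1}+\log\frac{\|X-\EE[X]\|_p}{\|Z-1\|_p},
\end{equation}
with equality for the exponential distribution.
\end{cor}

\subsection{Reverse entropy power inequality under arbitrary dependence}

Write $N(X)\triangleq e^{2h(X)}$ for the entropy power.

\begin{cor}\label{epi}
Let $X$ and $Y$ be log-concave random variables, with any joint distribution for which $X+Y$ has a density. Then
\begin{equation}
\sqrt{N(X+Y)}\le\frac4e\Big(\sqrt{N(X)}+\sqrt{N(Y)}\Big).
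\end{equation}
If $X$ and $Y$ are symmetric, $4/e\approx1.47$ may be replaced by $\alpha_{p_0}/C^{\rm s}_{p_0}\approx1.15$.
\end{cor}

The same argument with the variance bounds \eqref{MNR} and \eqref{MNT} gives the larger constants $\sqrt{2\pi/e}\approx1.52$ and $\sqrt{\pi e/6}\approx1.19$.

\section{Piecewise log-affine densities}\label{sec:tools}

\subsection{Comparison on two half-lines}

We say that two densities \emph{match} if, on each of $(-\infty,0)$ and $(0,\infty)$, they have the same positive mass and the same first moment. Part 2) of the next lemma follows the argument of \cite[Lemma 6]{MRTT}.

\begin{lemma}\label{cross}
Let $f$ and $g$ be matching log-concave densities. Let $\phi$ be convex on each open half-line and integrable against $f$ and $g$.

$\mathrm{1)}$ If $\log g$ is affine on the support of $g$, then $\int\phi g\le\int\phi f$. Moreover $h(g)\le h(f)$, with equality only if $f=g$.

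$\mathrm{2)}$ If $g>0$ on $\R$ and $\log g$ is affine on both sides of a point $x_0\le0$, then $\int\phi f\le\int\phi g$.
\end{lemma}

\begin{proof}
We ignore null sets. Let $\delta\neq0$ be orthogonal to $1$ and $x$ on an interval. Then $\delta$ changes sign at least twice, since otherwise its product with a suitable nonzero affine function would have constant sign. If its signs are $+,-,+$, then $\int\phi\delta\ge0$ for convex $\phi$: subtracting from $\phi$ its chord through the two points of sign change makes the integrand nonnegative.

1) Let $I$ be the support of $g$. Suppose that $f=g$ on one half-line. By concavity of $\log f$, we then have $f\le g$ on $I$. So $f-g$ changes sign at most once on the other half-line, and $f=g$ everywhere.

Otherwise, $f-g$ changes sign at least twice on each half-line. The set $\{f>g\}\cap I$ is an interval and $f\ge g$ outside $I$, so the signs of $f-g$ on $\R$ form a subsequence of $+,-,+,-,+$. Hence they are $+,-,+$ on each half-line, and $\int\phi g\le\int\phi f$. The first and last plus signs occur on opposite sides of $I$, so $I\subset\{f>0\}$. We may therefore take $\phi=-\log f$ on the interval $\{f>0\}$, which gives
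\[
h(g)+D(g\|f)=-\int g\log f\le h(f).
\]

2) The set $\{f>g\}\cap[x_0,\infty)$ is an interval. Thus on $(0,\infty)$ either $f=g$, or $f-g$ has signs $-,+,-$. In both cases, concavity of $\log f-\log g$ on $[x_0,\infty)$ gives $f\le g$ on $[x_0,0]$. Since $\{f>g\}\cap(-\infty,x_0]$ is also an interval, the same alternative holds on $(-\infty,0)$.
\end{proof}

We will also use the standard fact that $x\mapsto\PP(X>x)$ is log-concave when $X$ is \cite{P}.

\subsection{Truncated exponentials}

For $0<b<\infty$, write
\[
a=\frac b2,\qquad m=\coth a-\frac1a,\qquad u=a(1-m),\qquad v=a(1+m).
\]
The variable $Z_b/a-1$ has density proportional to $e^{-ax}$ on $[-1,1]$, mean $-m$ and variance ${\rm d}m/{\rm d}a$. In particular, $m$ increases from $0$ to $1$, and $\EE[Z_b]=u$. Put
\[
A_p\triangleq\int_{-u}^v|x|^pe^{-x}\de x.
\]
The centered variable $Z_b-u$ has density $e^{-x}/A_0$ on $[-u,v]$. Hence
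\begin{equation}\label{trunc}
e^{h(Z_b)}=A_0=2e^{-am}\sinh a,\qquad
\frac{\rm d}{{\rm d}m}\log\frac{A_0}{a}=-a,\qquad
\sigma^2\triangleq\Var Z_b=a^2\frac{{\rm d}m}{{\rm d}a}=1-\frac{a^2}{\sinh^2a}.
\end{equation}

\begin{lemma}\label{klemma}
The function $k\triangleq\frac am-\frac2{1-m^2}$ is positive and strictly decreasing, and it tends to $1$ as $b\to0$. Moreover, $\sigma^2<am$.
\end{lemma}

\begin{proof}
Let $\omega=1-m^2$. Direct differentiation gives ${\rm d}m/{\rm d}a=\omega-2m/a=km\omega/a$, so $k>0$ and $\sigma^2=amk\omega$. From $a=3m+\frac95m^3+\cdots$ we get the power series $k=1-\frac15m^2+\cdots$. Thus ${\rm d}k/{\rm d}m<0$ for small $m>0$. Using $a/m=k+2/\omega$, we find
\[
mk\omega^2\,\frac{{\rm d}k}{{\rm d}m}=2-4k+3k\omega-k^2\omega^2.
\]
At a first positive zero of ${\rm d}k/{\rm d}m$ we would have $k<1$, and the right side would have derivative $-2mk(3-2k\omega)<0$. This is impossible for a function that reaches zero from below. So $k$ is strictly decreasing, $k<1$, and $\sigma^2<am$.
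\end{proof}

The following form of l'H\^opital's monotonicity rule will be used twice.

\begin{lemma}\label{hopital}
Let $B,M$ be smooth on $(0,\infty)$ and tend to $0$ at $0$, with $M'>0$. Suppose that $Q=B'/M'$ is bounded near $0$, and first increases strictly and then decreases strictly. Then, for some $t\in(0,\infty]$, the derivative $(B/M)'$ is positive on $(0,t)$ and negative on $(t,\infty)$. Its sign is that of $Q-B/M$.
\end{lemma}

\begin{proof}
The sign of $(B/M)'$ is that of $QM-B$, which tends to $0$ at $0$ and has derivative $Q'M$.
\end{proof}

\section{Sharp lower bound for symmetric random variables}\label{sec:sym}

If $X$ is symmetric and log-concave, then $Y=|X|$ has a non-increasing log-concave density $f$ on $(0,\infty)$, and $h(X)=h(Y)+\log2$. We therefore minimize, over such densities, the scale-invariant functional
\[
J(f)\triangleq h(Y)-\log\|Y\|_p.
\]

\begin{prop}\label{twocand}
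For $p>2$, the minimum of $J$ is attained, and every minimizer is uniform or exponential.
\end{prop}

\begin{proof}
\emph{Step 1: existence.} Scale so that $f(0+)=1$, and write $f=e^{-V}$. By convexity,
\[
1\ge\int_0^xe^{-tV(x)/x}\de t\ge\frac{x}{1+V(x)},
\]
so $f(x)\le\min(1,e^{1-x})$. By Helly's selection theorem, a minimizing sequence has a pointwise convergent subsequence. Its limit is non-increasing and log-concave. Mass, $p$-th moment and entropy pass to the limit by dominated convergence, since $0\le-f\log f\le2\sqrt f$.

\emph{Step 2: reduction to two parameters.} Let $f$ be a minimizer, proportional to $e^{-V}$ on its support, with $V(0+)=0$. Functions inside expectations are evaluated at $Y\sim f$. Put
\[
R(x)\triangleq V(x)-\frac{x^p}{p\,\EE[Y^p]}.
\]
Let $|W|$ be bounded by a multiple of $1+V$, and let $f_t$ be proportional to $fe^{-tW}$. Differentiating under the integral sign,
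\begin{equation}\label{first}
\frac{\rm d}{{\rm d}t}J(f_t)\Big|_{t=0}=-\Cov(R,W).
\end{equation}
If $\EE[W]=\EE[Y^pW]=0$, a second differentiation gives
\begin{equation}\label{second}
\frac{{\rm d}^2}{{\rm d}t^2}J(f_t)\Big|_{t=0}=-\EE[W^2]+\Cov(R,W^2).
\end{equation}

Suppose that the right derivative $V'$ takes two positive values $\gamma_1<\gamma_2$. Let $V_1(x)=\int_0^x\min(V',\gamma_1)$ and $V_2=V-V_1$. Both are convex and non-decreasing, and $1,V_1,V_2$ are linearly independent. Choose a nonzero $W=t_0+t_1V_1+t_2V_2$ with $|t_i|\le1$ and $\EE[W]=\EE[Y^pW]=0$. For $|t|\le1$, the function $V+tW$ is convex and non-decreasing. Hence \eqref{second} is nonnegative.

Now let $U_n=\sup_{|\lambda|\le n}(2\lambda W-\lambda^2)$, so that $0\le U_n\le2n|W|$ and $U_n\uparrow W^2$. For $0\le t\le\frac1{2n}$, the function $V+tU_n$ is a supremum of convex non-decreasing functions. By minimality and \eqref{first}, $\Cov(R,U_n)\le0$. Dominated convergence gives $\Cov(R,W^2)\le0$, so \eqref{second} is negative, a contradiction.

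Thus $V'$ takes at most one positive value. Either $f$ is uniform or, after scaling,
\[
V(x)=(x-x_0)_+\quad\text{on the support }(0,x_0+b),\qquad x_0\ge0,\quad 0<b\le\infty.
\]
In the latter case $e^{-V(x)}=\PP(L>x)$ on the support, where $L=x_0+\min(Z,b)$. Writing $M_r=\EE[L^r]$ and $\theta=\EE[V]>0$, we obtain
\begin{equation}\label{J}
J(f)-\frac1p\log(p+1)=\theta+\frac1p\log\frac{M_1^{p+1}}{M_{p+1}}.
\end{equation}
Here $\frac1p\log(p+1)$ is the value of $J$ at the uniform density.

\emph{Step 3: $x_0=0$.} Suppose that $x_0>0$. The potentials $\max(x-x_0,t)$ are convex and non-decreasing in $x$, and Lipschitz in $t$. Their $t$-derivative at $t=0$ is $W=\mathbf 1_{(0,x_0)}$, and \eqref{first} applies to this variation by dominated convergence. Since $t$ may have either sign,
\[
\EE[R\mid Y<x_0]=\EE[R]=\theta-\frac1p.
\]
As $R<0$ on $(0,x_0)$, it follows that $p\theta<1$.

Next we vary $x_0$ with $b$ fixed. The product $\theta M_1=\int_0^bxe^{-x}\de x$ does not change. Setting the derivative of \eqref{J} equal to zero, and then using H\"older's inequality $M_p\le M_1^{1/p}M_{p+1}^{1-1/p}$, we get
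\[
1-\frac{p\theta}{p+1}=\frac{M_1M_p}{M_{p+1}}\le\Big(\frac{M_1^{p+1}}{M_{p+1}}\Big)^{1/p}.
\]
Therefore \eqref{J} is at least
\[
\log(1+\theta)+\log\Big(1-\frac{p\theta}{p+1}\Big)=\log\Big(1+\frac{\theta(1-p\theta)}{p+1}\Big)>0,
\]
which contradicts minimality.

\emph{Step 4: $b=\infty$.} We now have $Y=Z_b$. For finite $b$, we have $\theta=u$, $M_1=1-e^{-b}$ and $A_0=M_1e^u$. The right side of \eqref{J} is $\frac1p\log(B/M)$, with $B=M_1^{p+1}e^{pu}$ and $M=M_{p+1}$. Let primes denote derivatives in $b$. Since $M'=(p+1)b^pe^{-b}$ and $u'=ve^{-b}/M_1$,
\[
Q=\frac{B'}{M'}=\Big(\frac{A_0}b\Big)^p\Big(1+\frac{pv}{p+1}\Big).
\]
By \eqref{trunc}, $b\,(\log(A_0/b))'=-\sigma^2$ and $bv'=v+\sigma^2$. Hence
\[
b\,(\log Q)'=\frac{pv\,(1-p\chi)}{p+1+pv},\qquad\chi\triangleq\sigma^2\Big(1+\frac1v\Big).
\]
The function $\chi$ tends to $0$ as $b\to0$ and to $1$ as $b\to\infty$. By \eqref{trunc}, Lemma \ref{klemma} and $\sigma\le v$,
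\[
b\,(\log\chi)'=\frac{2am(1-\sigma^2)}{\sigma^2}-\frac{v+\sigma^2}{v(1+v)}>2(1-\sigma^2)-1.
\]
This is positive whenever $\chi\le\frac12$. As $p>2$, the function $\chi$ takes the value $1/p$ exactly once. So $Q$ first increases and then decreases. By Lemma \ref{hopital}, $B/M$ has no local minimum in $(0,\infty)$, and therefore $b=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
For $p>2$, Proposition \ref{twocand} leaves the two values $\frac1p\log(p+1)$ and $1-\frac1p\log\Gamma(p+1)$. Their difference is $\frac1p\log\Gamma(p+2)-1$, which has the sign of $p-p_0$. This proves the theorem for $p>2$.

For the remaining range, write $f(x)/f(0+)=\PP(L>x)$. Then $(p+1)\EE[Y^p]=\EE[L^{p+1}]/\EE[L]$ is the $p$-th moment of the size-biased version of $L$. So $(p+1)^{1/p}\|Y\|_p$ is non-decreasing on $(-1,\infty)$. The inequality and its equality case for $p\le2$ thus follow from those for any exponent in $(2,p_0)$.
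\end{proof}

\section{Sharp lower bound for general random variables}\label{sec:gen}

\subsection{Moments of order $p<1$}

In this range we cut $X$ at its mean.

\begin{proof}[Proof of Theorem \ref{gen} for $-1<p<1$]
After a translation and a reflection, $\EE[X]=0$ and $\PP(X>0)\le\frac12$. Let $\bar F(x)=\PP(X>x)$. Since $\bar F(X)$ is uniform, Jensen's inequality gives Gr\"unbaum's bound $\log\bar F(0)\ge\EE[\log\bar F(X)]=-1$.

As $b$ runs over $[0,\infty]$, the probability $\PP(Z_b>\EE[Z_b])$ moves continuously from $1/2$ to $1/e$. So some $T=\lambda(Z_b-\EE[Z_b])$ with $\lambda>0$ satisfies $\PP(T>0)=\PP(X>0)$ and $\|T\|_1=\|X\|_1$. The densities of $T$ and $X$ match. Apply part 1) of Lemma \ref{cross} with $\phi(x)=-|x|^p/p$, or with $\phi(x)=-\log|x|$ if $p=0$. It gives
\[
\|X\|_p\le\|T\|_p,\qquad h(X)\ge h(T),
\]
and the second inequality is strict unless $X$ and $T$ have the same law. It remains to maximize $\rho_p$ over $[0,\infty]$.

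Differentiating $\int_{-u}^vxe^{-x}\de x=0$ in $b$ gives $ue^uu'=ve^{-v}v'>0$. Consequently,
\[
\frac{A_p'}{A_0'}=\frac{vu^p+uv^p}{u+v}=\EE[|\xi|^p],
\]
where $\xi$ is the zero-mean random variable with values $-u$ and $v$. Put $\psi_p\triangleq\|\xi\|_p/A_0$, so that $\psi_p\to\frac12$ as $b\to0$. For $p\ne0$ and $0<b\le\infty$,
\begin{equation}\label{average}
\rho_p(b)^p=\frac{A_p}{A_0^{p+1}}=\frac1{(p+1)A_0(b)^{p+1}}\int_0^b\psi_p^p\de(A_0^{p+1}).
\end{equation}
The same computation with $\log|x|$ in place of $|x|^p$ gives
\begin{equation}\label{average0}
\log\rho_0(b)=-1+\frac1{A_0(b)}\int_0^b\log\psi_0\de A_0.
\end{equation}

Substitute $m=\tanh y$. Then $\EE[|\xi/a|^p]=\cosh((1-p)y)/(\cosh y)^{1+p}$, and \eqref{trunc} yields
\begin{equation}\label{psi}
\frac{\rm d}{{\rm d}y}\log\psi_p=m(1-m^2)(k-\ell_p),\qquad
\ell_p\triangleq(1-p)\,\frac{\sinh(py)}{p\tanh y}\,\frac{\cosh y}{\cosh((1-p)y)},
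\end{equation}
where $\ell_0=y/\tanh y$ and $k$ is as in Lemma \ref{klemma}.

Let $p\le0$. Since $k<1<\ell_0$, we have $\psi_p\le\psi_0<\frac12$. By \eqref{average} and \eqref{average0}, $\rho_p(b)<\frac12(p+1)^{-1/p}=\rho_p(0)$ for all $b\in(0,\infty]$, as claimed.

Let $0<p<1$. The functions $\sinh(py)/y$, $y/\tanh y$ and $\cosh y/\cosh((1-p)y)$ are increasing, so $\ell_p$ increases from $1-p$ to $\infty$. Since $k$ decreases from $1$, \eqref{psi} shows that $\psi_p$ first increases and then decreases. Thus Lemma \ref{hopital} applies to $B=(p+1)A_p$ and $M=A_0^{p+1}$, with $Q=\psi_p^p$. As $b\to\infty$, we have $u\to1$, $v\to\infty$ and $A_0\to e$, so
\[
Q-B/M\longrightarrow e^{-p}\big(1-(p+1)\mu_p\big).
\]
For $0<x\le1$ we have $\PP(|Z-1|\le x)=\frac2e\sinh x<x$. Comparison with the uniform distribution gives $\mu_p>1/(p+1)$, so the limit is negative. Hence $\rho_p$ has exactly one critical point in $(0,\infty)$, and it is the unique maximizer on $[0,\infty]$.
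\end{proof}

\subsection{Moments of order $p\ge1$}

Here we cut $X$ at its median. After an affine change of variable, $X$ has median $0$ and its positive and negative parts satisfy $\EE[X_-]\le\EE[X_+]=\frac12$. We keep this normalization for the rest of the section, and define $\eta$ by
\[
\EE[X_-]=\log2-\tfrac12+\eta,\qquad\text{so that}\qquad\eta\le\eta_1\triangleq1-\log2.
\]
By log-concavity, $\PP(X>x)\le\min(1,\frac12e^{-x/\lambda})$ on $\R$ for some $\lambda>0$. Integrating on each half-line gives $\lambda\ge1$ and $\EE[X_-]\ge\lambda(\log2-\frac12)$. Hence $\eta\ge0$, with equality only if $X$ has the law of $Z-\log2$. Put
\[
c=c(\eta)\triangleq1+K\eta,\qquad K\triangleq\frac{4/e-1}{\eta_1}=1.536\ldots,
\]
so that $c(\eta_1)=4/e$.

\begin{prop}\label{ent}
We have $e^{h(X)}\ge e\,c(\eta)$.
\end{prop}

\begin{prop}\label{mom}
If $\eta>0$ and $p\ge1$, then $\|X-\EE[X]\|_p<c(\eta)\|Z-1\|_p$.
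\end{prop}

\begin{proof}[Proof of Theorem \ref{gen} for $p\ge1$]
If $\eta=0$, then $X$ is a shifted exponential and equality holds. If $\eta>0$, Propositions \ref{ent} and \ref{mom} give strict inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ent}]
Let $U$ be uniform on $[-1,1]$. For $0<t\le1$ let $T=-\frac1t\log(1-tU)$, and for $t=0$ let $T=U$. Then $T$ has median $0$ and density $\frac12e^{-tx}$ on its support. Put
\[
\beta_n=\frac1{2n(2n+1)},\qquad H(t)=\sum_{n\ge1}\beta_nt^{2n}.
\]
Expanding the logarithm gives
\[
h(T)=\log2+H(t),\qquad\EE[T]=\frac{H(t)}t,\qquad2\EE[|T|]=1+\sum_{n\ge1}\frac{2n}{n+1}\beta_nt^{2n}.
\]
At $t=1$, the variable $T$ has the law of $Z-\log2$, so $H(1)=\eta_1$ and $\EE[|T|]=\log2$. Let $\kappa=(4\log2-e)/\eta_1=0.1769\ldots$ We claim that
\begin{equation}\label{chord}
e^{h(T)}\ge4\EE[|T|]-\kappa\,\EE[T].
\end{equation}
Write $e^{H(t)}=1+\sum_{n\ge1}r_n\beta_nt^{2n}$, where $r_n>0$. Since $\EE[T]\ge H(t)$, it suffices to show that
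\[
\Xi(t)\triangleq e^{H(t)}+\frac\kappa2H(t)-2\EE[|T|]=\sum_{n\ge1}\Big(r_n+\frac\kappa2-\frac{2n}{n+1}\Big)\beta_nt^{2n}
\]
is nonnegative. The choice of $\kappa$ makes $\Xi(1)=0$. Comparing coefficients in $(e^H)'=H'e^H$ gives
\[
r_n=1+\sum_{j=1}^{n-1}r_j\beta_j+\sum_{j=1}^{n-1}\frac{r_j}{(2j+1)(2n+1-2j)}.
\]
Thus $r_1=1$, $r_2=\frac{23}{18}$, $r_3=1.382\ldots$ and $r_4=1.428\ldots$ The first two terms on the right add up to at most $e^{H(1)}=e/2$. For $n\ge5$,
\[
\sum_{j=1}^{n-1}\frac1{(2j+1)(2n+1-2j)}=\frac1{n+1}\sum_{j=1}^{n-1}\frac1{2j+1}\le\frac2{15},
\]
because $\frac13+\frac15+\frac17+\frac19<6\cdot\frac2{15}$ and each later term is below $\frac2{15}$. As $\frac e2+\frac2{15}\cdot1.57<1.57$, induction gives $r_n<1.57$ for all $n$. Since $1.57+\frac\kappa2<\frac53$, the coefficients of $\Xi$ are negative for $n\ge5$. By the values above, they are also negative for $n=3,4$, and positive for $n=1,2$. Hence $\Xi(t)\ge t^4\,\Xi(1)=0$, which proves \eqref{chord}.

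As $t$ runs over $[0,1]$, the ratio $\EE[T_-]/\EE[T_+]$ moves continuously from $1$ to $2\log2-1$. So the density of a dilate of some $T$ matches that of $X$. Inequality \eqref{chord} is invariant under dilation, and part 1) of Lemma \ref{cross} gives
\[
e^{h(X)}\ge4(\log2+\eta)-\kappa(\eta_1-\eta).
\]
The right side is affine in $\eta$, with value $e$ at $0$ and value $4$ at $\eta_1$. It therefore equals $e\,c(\eta)$.
\end{proof}

For Proposition \ref{mom} we need two lemmas. Let $Z'$ be an independent copy of $Z$, and define $s\in[0,1]$ by $\eta=s-\log(1+s)$. Put
\[
F_p\triangleq\EE\big[|Z-sZ'-(1-s)|^p\big],\qquad
\vartheta_p\triangleq\begin{cases}(p-1)/\mu_p,&1\le p\le2,\\[2pt] (\Gamma(p+1)-1)/\mu_p,&p\ge2.\end{cases}
\]

\begin{lemma}\label{laplace}
For $p\ge1$, we have $F_p/\mu_p\le e^\eta+\vartheta_p\,(1+s^2-e^\eta)$. Also, $1+s^2-e^\eta\ge0$.
\end{lemma}

\begin{proof}
By continuity we may assume $0<s<1$. The density of $Z-sZ'$ is $e^{-x}/(1+s)$ for $x>0$ and $e^{x/s}/(1+s)$ for $x<0$. Let $S=1-s+sZ$ and $w(s)=\EE[S^p]$. Integrating against this density and using \eqref{mu},
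\begin{align}
\Delta_p\triangleq(1+s)(F_p-e^\eta\mu_p)&=sw-e^{s-1}\int_{1-s}^1x^pe^x\de x\label{D1}\\
&=s(w-1)+e^{s-1}\int_{1-s}^1(x-x^p)e^x\de x.\label{D2}
\end{align}
In particular, $\Delta_2=(1+s)(1+s^2-e^\eta)$ is nonnegative. We must show that $\Delta_p\le\vartheta_p\mu_p\Delta_2$. Integration by parts gives
\begin{equation}\label{ibp}
w-(1-s)^p=ps\,\EE[S^{p-1}],\qquad w'=p\,\EE[(Z-1)S^{p-1}]=p(p-1)s\,\EE[ZS^{p-2}].
\end{equation}

Let $1\le p\le2$. From \eqref{D1}, \eqref{ibp} and $Z=S+(1-s)(Z-1)$,
\[
\frac{\rm d}{{\rm d}s}(e^{-s}\Delta_p)=se^{-s}\big(p\,\EE[ZS^{p-1}]-w\big)=(p-1)se^{-s}\big(w+ps(1-s)\EE[ZS^{p-2}]\big).
\]
Here $w\le(1+s^2)^{p/2}\le1+s^2$. By H\"older's inequality and the concavity of $z\mapsto z/(1-s+sz)$, we also have $\EE[ZS^{p-2}]\le(\EE[Z/S])^{2-p}\le1$. So the derivative is at most $p-1$ times its value for $p=2$. Integrating from $0$ gives $\Delta_p\le(p-1)\Delta_2$.

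Let $p\ge2$. The $s$-derivative of $\EE[ZS^{p-2}]$ is $(p-2)\Cov(Z,ZS^{p-3})$. It is nonnegative, because $ZS^{p-3}=(Z/S)S^{p-2}$ is non-decreasing in $Z$. So $w'/s$ is non-decreasing, and hence so is $(w-1)/s^2$. Comparing with $s=1$ gives $w-1\le(\Gamma(p+1)-1)s^2$. For $0\le x\le1$, Bernoulli's inequality and $\Gamma(p)\ge1$ give
\[
x-x^p\le(p-1)(x-x^2)\le(\Gamma(p+1)-1)(x-x^2).
\]
By \eqref{D2}, $\Delta_p\le(\Gamma(p+1)-1)\Delta_2$.
\end{proof}

\begin{lemma}\label{theta}
If $1\le p\le2$, then $\vartheta_p\le1$ and $\frac e2+(2-\frac e2)\vartheta_p<(4/e)^p$. If $p\ge2$, then $\vartheta_p\le p-\frac34$.
\end{lemma}

\begin{proof}
Let $i_p=\int_0^1x^pe^x\de x$. Then $i_1=1$, $i_2=e-2$, and $(p+1)i_p=\int_0^1\exp(t^{1/(p+1)})\de t$ increases with $p$.

Let $p=1+x$ with $0\le x\le1$. Moments are log-convex in $p$, with $\mu_2=1$ and $\mu_3=12/e-2<e$. Hence $\mu_p\ge e^{p-2}\ge p-1$, that is, $\vartheta_p\le1$. Next we use $\min_{(0,\infty)}\Gamma=0.8856\ldots$, and we bound the convex functions $2/(2+x)$ and $(4/e)^{1+x}$ by their tangents at $x=\frac12$:
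\[
e\mu_p\ge0.88(1+x)+\frac2{2+x}\ge1.84+0.56x,\qquad\Big(\frac4e\Big)^p-\frac e2\ge0.08+0.68x.
\]
Since $e(2-\frac e2)<1.75$, the second claim follows from
\[
(1.84+0.56x)(0.08+0.68x)-1.75x=0.1472-0.454x+0.3808x^2>0,
\]
where the quadratic has negative discriminant.

For $p\ge2$, the claim is equivalent to
\[
\Gamma(p+1)\big(e+\tfrac34-p\big)\le e+\big(p-\tfrac34\big)i_p.
\]
The right side increases with $p$, so it is at least $e+\frac54(e-2)>3.6$. The left side is less than $\Gamma(p+1)(\frac72-p)$, so only $p\le\frac72$ needs checking. By log-convexity, $\Gamma(p+1)\le2\cdot3^{p-2}$ on $[2,3]$ and $\Gamma(p+1)\le6\cdot4^{p-3}$ on $[3,4]$. Apply $t\lambda^{-t}\le1/(e\log\lambda)$ with $t=\frac72-p$ and $\lambda=3,4$. The left side is then at most $6\sqrt3/(e\log3)<3.5$ on the first interval, and at most $12/(e\log4)<3.2$ on the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mom}]
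The variable $Z-sZ'-\log\frac2{1+s}$ has median $0$, nonpositive mode and mean $\eta_1-\eta$, and its positive part has mean $\frac12$. So its density matches that of $X$. By part 2) of Lemma \ref{cross}, $\EE[|X-\EE[X]|^p]\le F_p$. In view of Lemma \ref{laplace}, it suffices to prove that
\begin{equation}\label{goal}
\Phi(\eta)\triangleq e^\eta+\vartheta_p(1+s^2-e^\eta)<c^p,\qquad0<\eta\le\eta_1.
\end{equation}
We regard $s$ as a function of $\eta$. It is concave, since ${\rm d}s/{\rm d}\eta=(1+s)/s$.

Let $1\le p\le2$. The function $\sqrt{1+s^2}$ is convex in $\eta$, as its derivative $(1+s)/\sqrt{1+s^2}$ increases for $s\in[0,1]$. Now $\sqrt\Phi$ is the Euclidean norm of the vector
\[
\Big(\sqrt{1-\vartheta_p}\,e^{\eta/2},\ \sqrt{\vartheta_p}\sqrt{1+s^2}\Big),
\]
whose entries are nonnegative and convex. So $\sqrt\Phi$ is convex, and so is its power $\Phi^{1/p}$. We have $\Phi(0)^{1/p}=c(0)$, and $\Phi(\eta_1)^{1/p}<c(\eta_1)$ by Lemma \ref{theta}. As $c$ is affine, \eqref{goal} follows.

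Let $p\ge2$. We first show that, for $0<\eta\le\eta_1$,
\begin{align}
1+s^2+\tfrac14(1+s^2-e^\eta)&<c^2,\label{i1}\\
1+s^2-e^\eta&\le c^2\log c.\label{i2}
\end{align}
In \eqref{i1}, the right side minus the left side vanishes at $0$ and equals $16/e^2+e/8-5/2=0.005\ldots$ at $\eta_1$. Its derivative $2Kc+\frac14e^\eta-\frac52(1+s)$ is convex, positive at $0$, and negative at $\eta_1$, where it equals $8K/e+e/8-5$. So the difference first increases and then decreases, which proves \eqref{i1}.

Both sides of \eqref{i2} vanish at $0$. The left side has derivative $2(1+s)-e^\eta\le1+2s$. For the right side we use $c\log c\ge c-1$, $K>\frac32$, and $\eta=s^2\int_0^1\frac{t\de t}{1+st}\ge\eta_1s^2\ge0.3s^2$. Its derivative is
\[
K(c+2c\log c)\ge K(1+3K\eta)\ge\tfrac32+2s^2\ge1+2s,
\]
which proves \eqref{i2}.

Finally, $\vartheta_p\le\frac54+(p-2)$ by Lemma \ref{theta}. Hence \eqref{i1} and \eqref{i2} give
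\[
\Phi<c^2+(p-2)c^2\log c\le c^p.\qedhere
\]
\end{proof}

\section{Relative entropy, R\'enyi entropy and entropy power}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{relative}]
A direct computation gives $D(X\|G)=\log(\alpha_p\|X\|_p)-h(X)$. Apply Theorems \ref{sym} and \ref{gen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{renyi}]
For a log-concave density $f$ on $\R$, the function $q\mapsto\log(q\int f^q)$ is concave on $(0,\infty)$ \cite{FMW}. At $q=1$ it has value $0$ and derivative $1-h(f)$. This gives the known comparison $h_q(X)\ge h(X)-1+\frac{\log q}{q-1}$, which we combine with \eqref{intro}. Equality holds for $Z$, as $h_q(Z)=\frac{\log q}{q-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{epi}]
We may assume that $X$ and $Y$ have zero mean. For $p\ge1$, by \eqref{maxent}, Minkowski's inequality and Theorem \ref{gen},
\[
e^{h(X+Y)}\le\alpha_p\big(\|X\|_p+\|Y\|_p\big)\le\frac{\alpha_p}{C_p}\big(e^{h(X)}+e^{h(Y)}\big).
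\]
Take $p=1$. In the symmetric case, use Theorem \ref{sym} with $p=p_0$ instead.
\end{proof}

\section{Conclusions}

Theorems \ref{sym} and \ref{gen} give the optimal constant in \eqref{MK} and all its extremizers for every $p>-1$. Together with \eqref{maxent}, they determine, for each $p>0$, the largest and the smallest entropy of a log-concave random variable with a given $p$-th absolute central moment.

Our arguments are one-dimensional, and they do not improve the known bounds for random vectors. In particular, we do not settle the conjecture that the uniform distribution on a cube minimizes entropy among symmetric log-concave random vectors with identity covariance matrix. We refer to \cite{KM} for recent progress on that question.

\end{document}
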